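\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,tmargin=1in,bmargin=1in,lmargin=1.25in,rmargin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Std}{\operatorname{Std}}

\title[A short proof of the signature comparison]{A short proof of the signature comparison for Hecke algebras and rational Cherednik algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Venkateswaran showed that the signature character of the module $M_c(\tau)$ over the rational Cherednik algebra of $S_n$ has the form $p(t)/(1-t)^n$, and that $p(1)$ is the signature of the Hecke algebra module $S^\tau(q)$, where $q=e^{2\pi i c}$. We give a short elementary proof. Starting from the defining relations, we build an orthogonal basis of $M_c(\tau)$ consisting of vectors $R_1^{m_1}\cdots R_n^{m_n}v_T$, where each $R_k$ raises the degree by one. The sign of the norm of such a vector stops depending on $m_k$ once $m_k$ is large. This gives the denominator $(1-t)^n$ immediately, and it expresses $p(1)$ as a sum of one sign for each standard tableau. The explicit formulas for both signatures follow from the same argument.
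\end{abstract}

\maketitle

\section{Introduction}

An invariant Hermitian form on an irreducible representation need not be definite, and its signature measures how far the representation is from being unitary. For a non-degenerate Hermitian space $V$ of finite dimension, the \textit{signature} $s(V)$ is the sum of the signs of the norms $\langle v,v\rangle$ over an orthogonal basis. For an orthogonal direct sum $V=\bigoplus_{r\ge0}V_r$ of such spaces, the \textit{signature character} is
\begin{equation*}
ch_s(V)=\sum_{r\ge 0}s(V_r)\,t^r .
\end{equation*}
Venkateswaran \cite{V} computed these invariants for the Hecke algebra and the rational Cherednik algebra of type $A$, and found that the second computation determines the first. The purpose of this paper is to give a simpler proof of her results.

Fix a partition $\tau$ of $n\geq 2$ and a real number $c$, and put $q=e^{2\pi i c}$. We assume throughout that
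\begin{equation}\label{generic}
c,\ 2c,\ \dots,\ nc\notin\Z .
\end{equation}
This is weaker than the assumption, made in \cite{V}, that $q$ is not a root of unity. We write $\Std(\tau)$ for the set of standard tableaux of shape $\tau$. Given $T\in\Std(\tau)$, we write $d_l$ for the content (column minus row) of the box containing $l$. The sign of a nonzero real number $x$ is denoted by $\{x\}$, and $[[e]]=\sin(\pi ce)/\sin(\pi c)$.

The Specht module $S^\tau(q)$ of the Hecke algebra $\mathcal H_n(q)$ carries a braid-invariant Hermitian form, unique up to a nonzero real factor. Its signature is therefore defined up to sign until the form is normalized.

\begin{theorem}\label{hecke}
For a suitable normalization of the form,
\begin{equation*}
s(S^\tau(q))=\sum_{T\in\Std(\tau)}\ \prod_{\substack{1\le k<l\le n\\ d_k-d_l\ge2}}\big\{[[d_k-d_l+1]]\,[[d_k-d_l-1]]\big\}.
\end{equation*}
\end{theorem}

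Now let $M_c(\tau)$ be the module of lowest weight $\tau$ over the rational Cherednik algebra $\mathbb H_c$, with its contravariant form, normalized to be positive in degree zero. For real $x$ and $h\in\Z_{\ge0}\cup\{\infty\}$, let $\nu_h(x)$ be the number of integers $j$ with $1\le j\le h$ and $j<x$. For a tableau $T$ and an array $h=(h_{kl})_{0\le k<l\le n}$, put
\begin{equation}\label{F}
F(T,h)=\sum_{l=1}^n\nu_{h_{0l}}(cd_l)+\sum_{1\le k<l\le n}\Big(\nu_{h_{kl}}\big(c(d_l-d_k+1)\big)+\nu_{h_{kl}}\big(c(d_l-d_k-1)\big)\Big).
\end{equation}
Call a pair $(g,w)\in\Z_{\ge0}^n\times S_n$ \textit{admissible} if $g_1\le\dots\le g_n$, and $w(k)<w(l)$ whenever $k<l$ and $g_k=g_l$. We write $|g|=g_1+\dots+g_n$, and $\chi(P)$ is $1$ or $0$ according as $P$ is true or false.

\begin{theorem}\label{character}
We have
\begin{equation*}
ch_s(M_c(\tau))=\sum_{T\in\Std(\tau)}\ \sum_{(g,w)\text{ admissible}}(-1)^{F(T,h)}\,t^{|g|},
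\end{equation*}
where $h_{0l}=g_l$, and $h_{kl}=g_l-g_k-\chi(w(k)>w(l))$ for $k\ge1$.
\end{theorem}

\begin{corollary}\label{rational}
The series $p(t)=(1-t)^n\,ch_s(M_c(\tau))$ is a polynomial.
\end{corollary}

The integer $a_s(M_c(\tau))=p(1)$ is the \textit{asymptotic signature}. The main theorem identifies it. Let
\begin{equation*}
\varepsilon(T)=(-1)^{F(T,\infty)},
\end{equation*}
where $\infty$ stands for the array with all entries infinite.

\begin{theorem}\label{main}
The form on $S^\tau(q)$ can be normalized so that, for every $T\in \Std(\tau)$, the norm of the seminormal basis vector indexed by $T$ has sign $\varepsilon(T)$. With this normalization,
\begin{equation*}
a_s(M_c(\tau))=s(S^\tau(q)).
\end{equation*}
\end{theorem}

These four statements are Theorems 1.1 and 1.2, Corollary 1.3 and Theorem 1.4 of \cite{V}, with the overall signs made explicit. The proof in \cite{V} takes Suzuki's basis of periodic tableaux \cite{S} as given, tracks norms along words in the intertwining operators, and sums the series of Theorem \ref{character} over $2^n$ regions. Related computations for $G(r,1,n)$ were made by Kalia \cite{K} and Venkat \cite{Ve}. Shelley-Abrahamson \cite{SA} extended the comparison to all finite Coxeter groups, using Jantzen filtrations for rationality, and the Dunkl weight function together with semiclassical analysis for the comparison itself. His theorem is much more general than the one treated here.

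Our simplification comes from a change of coordinates. In the coordinates $(g,w)$, widening the gap $g_{k+1}-g_k$ by one raises the degree by $n-k$. The resulting geometric series have poles at roots of unity, which must cancel in the sum over $w$. We instead index a basis by the exponents in a word $R_1^{m_1}\cdots R_n^{m_n}$. These exponents range freely over $\Z_{\ge0}^n$, the degree is their sum, and the sign of the norm is eventually constant in each of them (Lemma \ref{stable}). So there is nothing to cancel. That the vectors form a basis follows from a dimension count, and we need no classification of modules, triangularity theorem, previously known norm formula, or analysis.

The tools are well known. The operators $z_i$ below are those of Cherednik and of Dunkl and Opdam \cite{DO}, and the intertwiners are those of Opdam \cite{O} and of Knop and Sahi \cite{KS}. The $R_k$ are mirror images of the steps in the Knop--Sahi recursion for Jack polynomials. Up to scalars and conventions, our basis vectors are Griffeth's vector-valued Jack polynomials, whose norms he computed in \cite{G}. The short Hecke algebra computation is essentially that of \cite{V}. Our contribution is the use of the exponents $m_k$ as coordinates and the stabilization of signs in these coordinates.

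Section 2 fixes notation and lists the standard facts that we quote. Section 3 treats the Hecke algebra. Section 4 constructs the basis and proves Theorem \ref{character}, Corollary \ref{rational} and Theorem \ref{main}. Section 5 contains two examples.

\section{Preliminaries on the two algebras}

Let $s_{ij}\in S_n$ be the transposition of $i$ and $j$, and let $s_i=s_{i,i+1}$. A standard tableau is determined by its content vector $(d_1,\dots,d_n)$, and $|d_k-d_l|\le n-1$ for all $k,l$. If the tableau $s_kT$ obtained by exchanging $k$ and $k+1$ is again standard, we call $T$ and $s_kT$ \textit{adjacent}; in this case $|d_{k+1}-d_k|\ge2$. Any two elements of $\Std(\tau)$ are joined by a chain of adjacent tableaux. The irreducible $S_n$-module $S^\tau$, with an invariant inner product, has an orthonormal basis $(v_T)_{T\in\Std(\tau)}$ such that
\begin{equation}\label{JM}
\sum_{k<l}s_{kl}\,v_T=d_l\,v_T\qquad(1\le l\le n).
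\end{equation}
See \cite{OV} for these facts.

The algebra $\mathcal H_n(q)$ is generated by $H_1,\dots,H_{n-1}$, subject to the braid relations and $(H_k-q)(H_k+1)=0$. Put $J_1=1$ and $J_{k+1}=q^{-1}H_kJ_kH_k$. Under \eqref{generic}, the module $S^\tau(q)$ is irreducible and has a \textit{seminormal basis} $(u_T)_{T\in\Std(\tau)}$ \cite[Chapter 3]{M}. This basis satisfies $J_lu_T=q^{d_l}u_T$ and, when $s_kT$ is standard,
\begin{equation}\label{seminormal}
H_ku_T=\frac{q-1}{1-q^{d_k-d_{k+1}}}\,u_T+\beta\,u_{s_kT}\qquad\text{for some }\beta\ne0.
\end{equation}
The invariant form $(\cdot,\cdot)$ is a non-degenerate Hermitian form for which each $H_k$ is an isometry; it exists by \cite[Proposition 3.2]{St}.

The algebra $\mathbb H_c$ is generated by $S_n$, commuting elements $x_1,\dots,x_n$ and commuting elements $y_1,\dots,y_n$, subject to $wx_iw^{-1}=x_{w(i)}$, $wy_iw^{-1}=y_{w(i)}$ and
\begin{equation*}
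[y_i,x_j]=cs_{ij}\quad(i\ne j),\qquad [y_i,x_i]=1-c\sum_{j\ne i}s_{ij}.
\end{equation*}
We let $M_c(\tau)=\mathbb C[x_1,\dots,x_n]\otimes S^\tau$ be the Verma module, in which the $y_i$ annihilate $S^\tau$, graded by polynomial degree. The contravariant form $\langle\cdot,\cdot\rangle$ is the unique Hermitian form that extends the inner product on $S^\tau$ and satisfies $x_i^*=y_i$ and $w^*=w^{-1}$. Distinct degrees are orthogonal, and the radical is the maximal proper submodule \cite{ESG}. Proposition \ref{basis} will show that the radical is zero, so there is no need to distinguish $M_c(\tau)$ from its irreducible quotient.

\section{Signatures for the Hecke algebra}

\begin{proposition}\label{flip}
The basis $(u_T)$ is orthogonal. If $T$ and $T'=s_kT$ are adjacent and $d=d_{k+1}-d_k$, then
\begin{equation*}
\{(u_T,u_T)\}\,\{(u_{T'},u_{T'})\}=\{\sin\pi c(d+1)\,\sin\pi c(d-1)\}.
\end{equation*}
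\end{proposition}

\begin{proof}
The $J_l$ are isometries whose eigenvalues lie on the unit circle. By \eqref{generic}, different tableaux give different sequences $(q^{d_1},\dots,q^{d_n})$. Hence the basis is orthogonal, and its norms are nonzero because the form is non-degenerate. Taking norms in \eqref{seminormal} gives
\begin{equation*}
|\beta|^2\,\frac{(u_{T'},u_{T'})}{(u_T,u_T)}=1-\frac{\sin^2\pi c}{\sin^2\pi cd}=\frac{\sin\pi c(d+1)\,\sin\pi c(d-1)}{\sin^2\pi cd}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{hecke}]
The products attached to adjacent tableaux $T$ and $s_kT$ have the same factors, except that exactly one of them has a factor for the pair $(k,k+1)$. That factor is the sign in Proposition \ref{flip}. Since adjacency connects $\Std(\tau)$, the product attached to $T$ equals $\{(u_T,u_T)\}$ up to a sign independent of $T$.
\end{proof}

\begin{remarks}
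The product in \cite[Theorem 1.1]{V} also runs over the pairs $k<l$ with $d_k-d_l=1$, for which $[[0]]=0$ appears. The number of such pairs is the same for adjacent tableaux, hence for all $T$. Whatever sign is assigned to these factors, they affect only the normalization.
\end{remarks}

\section{Signature characters for the rational Cherednik algebra}

Let $\rho\in S_n$ be the cycle $i\mapsto i+1 \pmod n$, and put
\begin{equation*}
z_i=x_iy_i-c\sum_{j<i}s_{ji},\qquad \Phi=x_1\rho=\rho x_n .
\end{equation*}
We say that $f\in M_c(\tau)$ has \textit{weight} $\xi\in\mathbb R^n$ if $z_if=\xi_if$ for all $i$. The $z_i$ are self-adjoint, so vectors of different weights are orthogonal. By \eqref{JM}, $v_T$ has weight $(-cd_1,\dots,-cd_n)$.

\begin{lemma}\label{intertwiners}
Let $f$ have weight $\xi$.
\begin{enumerate}
\item[(a)] $\Phi f$ has weight $(\xi_n+1,\xi_1,\dots,\xi_{n-1})$, and $\langle\Phi f,\Phi f\rangle=(\xi_n+1)\langle f,f\rangle$.
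\item[(b)] If $\xi_i\ne\xi_{i+1}$, put $\alpha=c/(\xi_i-\xi_{i+1})$ and $\sigma_if=s_if-\alpha f$. Then $\sigma_if$ has weight $s_i\xi$, and $\langle\sigma_if,\sigma_if\rangle=(1-\alpha^2)\langle f,f\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Phi^*\Phi=y_nx_n=z_n+1$ and $\Phi\Phi^*=x_1y_1=z_1$. These give the norm and the relation $z_1\Phi=\Phi(z_n+1)$. For $1\le i<n$, the terms $\pm cx_{i+1}s_{1,i+1}$ cancel when $x_1$ is moved past $z_{i+1}$, leaving
\begin{equation*}
z_{i+1}x_1=x_1\Big(x_{i+1}y_{i+1}-c\sum_{j=2}^{i}s_{j,i+1}\Big)=x_1\rho z_i\rho^{-1}.
\end{equation*}
Thus $z_{i+1}\Phi=\Phi z_i$.

(b) By definition, $z_{i+1}=s_iz_is_i-cs_i$, and $s_i$ commutes with $z_j$ for $j\ne i,i+1$. So $z_is_if=\xi_{i+1}s_if+cf$ and $z_{i+1}s_if=\xi_is_if-cf$, which gives the weight. Hence $\sigma_if$ is orthogonal to $f$, and we may take norms in $s_if=\sigma_if+\alpha f$.
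\end{proof}

Let $f$ have weight $\xi$, and suppose that $u=\xi_n+1$ differs from $\xi_1,\dots,\xi_{r-1}$. Define $R_rf=\sigma_{r-1}\cdots\sigma_1\Phi f$. By Lemma \ref{intertwiners}, this vector has weight
\begin{equation}\label{Rweight}
(\xi_1,\dots,\xi_{r-1},\,u,\,\xi_r,\dots,\xi_{n-1}),
\end{equation}
and
\begin{equation}\label{Rnorm}
\langle R_rf,R_rf\rangle=\langle f,f\rangle\cdot u\prod_{k<r}\frac{(u-\xi_k-c)(u-\xi_k+c)}{(u-\xi_k)^2}.
\end{equation}
Our basis will consist of the vectors
\begin{equation*}
f_{m,T}=R_1^{m_1}R_2^{m_2}\cdots R_n^{m_n}v_T\qquad(m\in\Z_{\ge0}^n,\ T\in\Std(\tau)).
\end{equation*}
The following process records how the entries of the weight move.

\begin{definition}
Let $m\in\Z_{\ge0}^n$. Place tokens $1,\dots,n$ in slots $1,\dots,n$, from left to right, and run stages $n,n-1,\dots,1$ in this order. Stage $r$ consists of $m_r$ steps. In each step the token in slot $n$ \textit{jumps} to slot $r$, and the tokens in slots $r,\dots,n-1$ slide one place to the right. Note that token $l$ does not move before stage $l$.

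For $0\le k<l\le n$, let $h_{kl}(m)$ be the number of jumps made by token $l$ in stages $l,l-1,\dots,k+1$. Let $a_i(m)$ be the total number of jumps made by the token that ends in slot $i$.
\end{definition}

\begin{lemma}\label{bijection}
The map $m\mapsto a(m)$ is a bijection of $\Z_{\ge0}^n$, and $|a(m)|=|m|$.
\end{lemma}

\begin{proof}
Each step contains one jump, so $|a(m)|=|m|$, and it suffices to prove injectivity. Let $m\ne0$, and let $r$ be the least index with $m_r>0$. Then $a_1=\dots=a_{r-1}=0<a_r$. So $a(m)$ determines $r$, and we can undo the last step to find the value of $a$ at the vector obtained by lowering $m_r$ by one. Now use induction on $|m|$.
\end{proof}

\begin{proposition}\label{basis}
The vectors $f_{m,T}$ are well defined and form an orthogonal basis of $M_c(\tau)$. The vector $f_{m,T}$ has degree $|m|$, and its norm is nonzero with sign $(-1)^{F(T,h(m))}$. Consequently,
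\begin{equation}\label{series}
ch_s(M_c(\tau))=\sum_{T\in\Std(\tau)}\ \sum_{m\in\Z_{\ge0}^n}(-1)^{F(T,h(m))}\,t^{|m|}.
\end{equation}
\end{proposition}

\begin{proof}
Match each application of $R_r$ with a step of stage $r$. We claim that at every moment the entry of the weight in the slot of token $l$ is $j-cd_l$, where $j$ is the number of jumps that this token has made. This holds for $v_T$. Suppose that the next step belongs to stage $r$ and is the $j$th jump of token $l$. Then $u=j-cd_l$. The tokens $k<r$ have not moved, so $u-\xi_k=j-c(d_l-d_k)$. By \eqref{generic}, $j-ce\ne0$ for all integers $j\ge1$ and $|e|\le n$. Hence the step is defined, and \eqref{Rweight} preserves the claim. By \eqref{Rnorm}, the norm is multiplied by the nonzero number
\begin{equation*}
(j-cd_l)\prod_{k<r}\frac{\big(j-c(d_l-d_k+1)\big)\big(j-c(d_l-d_k-1)\big)}{\big(j-c(d_l-d_k)\big)^2}.
\end{equation*}
The factor indexed by $k$ is present exactly when the jump takes place before stage $k$, that is, when $k<l$ and $j\le h_{kl}(m)$. The total number of negative linear factors in the numerators, over all steps, is therefore $F(T,h(m))$.

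The $i$th entry of the weight of $f_{m,T}$ is $a_i(m)-cd_l$, where $l$ is the token ending in slot $i$. Since contents differ by less than $n$, condition \eqref{generic} shows that this entry determines both $a_i(m)$ and $d_l$. The weight thus determines $m$, by Lemma \ref{bijection}, and then the content vector of $T$. So the $f_{m,T}$ have distinct weights and are pairwise orthogonal. Having nonzero norms, they are linearly independent. In each degree their number equals the dimension of $\mathbb C[x_1,\dots,x_n]\otimes S^\tau$ in that degree, so they form a basis.
\end{proof}

Theorem \ref{character} is formula \eqref{series} in other coordinates. We will not need it afterwards.

\begin{proof}[Proof of Theorem \ref{character}]
Given $m$, put $g_l=h_{0l}(m)$ and let $w(l)$ be the final slot of token $l$. For $1\le k<l$, consider the quantity
\begin{equation*}
(\text{jumps of }l\text{ so far})-(\text{jumps of }k\text{ so far})-\chi(l\text{ is to the left of }k).
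\end{equation*}
It equals $h_{kl}(m)$ at the start of stage $k$. From then on it is constant, because a jump takes either token from the right of the other to its left. Thus $h_{kl}(m)=g_l-g_k-\chi(w(k)>w(l))$. As this is non-negative, $(g,w)$ is admissible. Admissible pairs correspond bijectively to vectors $a\in\Z_{\ge0}^n$ through $a_{w(l)}=g_l$: one sorts the entries of $a$, breaking ties from left to right. Our pair corresponds to $a(m)$, so Lemma \ref{bijection} completes the proof.
\end{proof}

We come to the reason for using the coordinates $m$. Fix an integer $N\ge n|c|$, and put $B=nN$.

\begin{lemma}\label{stable}
The number $F(T,h(m))$ does not change when each $m_r$ is replaced by $\min(m_r,B)$. For $m=(B,\dots,B)$ it equals $F(T,\infty)$.
\end{lemma}

\begin{proof}
Every argument of $\nu$ in \eqref{F} is at most $N$, so $F(T,h)$ depends only on the numbers $\min(h_{kl},N)$. Fix $k<l$. Token $l$ begins stage $l$ in slot $l$, so $h_{kl}(m)$ depends only on $m_{k+1},\dots,m_l$. If all of these are less than $B$, the replacement leaves $h_{kl}$ unchanged. Otherwise $m_r\ge B$ for some $k<r\le l$. Stage $r$ rotates a block of at most $n$ slots containing token $l$, so this token jumps at least once in every $n$ consecutive steps. Hence $h_{kl}\ge N$ both before and after the replacement. For $m=(B,\dots,B)$, every pair falls under this second case.
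\end{proof}

\begin{proof}[Proof of Corollary \ref{rational}]
Group the terms of \eqref{series} according to the values $\min(m_r,B)$. By Lemma \ref{stable} and the identity $\sum_{j\ge B}t^j=t^B/(1-t)$,
\begin{equation}\label{numerator}
p(t)=\sum_{T\in\Std(\tau)}\ \sum_{m\in\{0,\dots,B\}^n}(-1)^{F(T,h(m))}\,t^{|m|}\,(1-t)^{\#\{r\,:\,m_r<B\}}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
At $t=1$ only $m=(B,\dots,B)$ contributes to \eqref{numerator}, so
\begin{equation*}
a_s(M_c(\tau))=\sum_{T\in\Std(\tau)}\varepsilon(T).
\end{equation*}
Let $T$ and $T'=s_kT$ be adjacent, and let $d=d_{k+1}-d_k$. The sums $F(T,\infty)$ and $F(T',\infty)$ have the same terms, except that in the term for the pair $(k,k+1)$ the difference $d$ is replaced by $-d$. For $x\notin\Z$ we have
\begin{equation*}
(-1)^{\nu_\infty(x)+\nu_\infty(-x)}=(-1)^{\lfloor|x|\rfloor}=\{\sin\pi|x|\}.
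\end{equation*}
Since $2\le|d|\le n-1$, the numbers $c(d+1)$ and $c(d-1)$ are non-integers of the same sign. Therefore
\begin{equation*}
\varepsilon(T)\,\varepsilon(T')=\{\sin\pi c(d+1)\,\sin\pi c(d-1)\}.
\end{equation*}
This is the rule of Proposition \ref{flip}. Normalize the form on $S^\tau(q)$ so that $\{(u_T,u_T)\}=\varepsilon(T)$ for one tableau. Since adjacency connects $\Std(\tau)$, the same equality holds for every tableau. Summing over $T$ gives the theorem.
\end{proof}

\begin{remarks}
Condition \eqref{generic} excludes the integers, as well as the fractions with denominators $2,\dots,n$. The integers can be restored by continuity. For $c\in\Z$ the algebra $\mathcal H_n(1)$ is semisimple, so $M_c(\tau)$ is irreducible \cite{BEG}. The contravariant form is then non-degenerate on an interval around $c$, and $ch_s$ is constant on that interval. Near an integer, every factor in Theorem \ref{hecke} is $+1$. Hence $a_s(M_c(\tau))=\pm\dim S^\tau$, which is the signature of a definite form on $S^\tau(1)$.
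\end{remarks}

\section{Examples}

\textbf{Example 1.} Let $\tau=(1^n)$ and $-\frac1{n-1}<c<-\frac1n$. The only term of \eqref{F} that can be nonzero is $\nu_{h_{1n}}(-nc)=\min(h_{1n},1)$. Token $n$ is the first to jump, so $h_{1n}(m)=0$ exactly when $m_2=\dots=m_n=0$. Thus
\begin{equation*}
ch_s(M_c(1^n))=\frac{2}{1-t}-\frac1{(1-t)^n}=\frac{2(1-t)^{n-1}-1}{(1-t)^n}.
\end{equation*}
For $n=2,3,4$ this agrees with \cite[Section 7]{V}. Here $a_s=-1$ and $S^\tau(q)$ is one-dimensional, so the normalization in Theorem \ref{main} cannot be omitted.

\medskip
\textbf{Example 2.} Let $\tau=(2,2)$ and $-\frac12<c<-\frac13$. The two content vectors are $(0,-1,1,0)$ and $(0,1,-1,0)$. For the first, $F=0$. For the second, $F=\min(h_{23},1)$ with $h_{23}(m)=\lfloor m_3/2\rfloor$. Hence
\begin{equation*}
ch_s(M_c(2,2))=\frac{1+(1-2t^2)}{(1-t)^4},
\end{equation*}
and $a_s=0$. On the Hecke side, Theorem \ref{hecke} gives $1+\{[[3]]\}=0$.

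\end{document}
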